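\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}
\title[Miyaoka's problem on maximally degenerate curves]{Miyaoka's problem in rank two\\ on maximally degenerate curves}
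\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Miyaoka's question on strongly semistable reduction for all rank two bundles on curves whose moduli admit a maximal degeneration, and for all bundles of rank less than $2\sqrt{g+1}$ on generic curves of genus $g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:1}
\subsection{\unskip}\label{sect:1.1}
We give a positive answer to Miyaoka's question on strongly semistable reduction for rank two vector bundles on maximally degenerate curves. The question concerns what remains of semistability after reduction modulo $p$. A vector bundle on a smooth projective curve in characteristic $p$ is \emph{strongly semistable} if its pullbacks under all powers of the absolute Frobenius morphism $F$ are semistable. Let $X$ be a smooth projective connected curve of genus $g\geq2$ over $\C$, and let $V$ be a vector bundle on $X$. Spread out $X$ and $V$ over a finitely generated subring $R\subset\C$, so that each point $s\in\Spec R$ gives a bundle $V_s$ on a smooth curve $X_s$.

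\begin{question}[Miyaoka {\cite[Problem 5.4]{miyaoka}}]\label{question}
Suppose that $V$ is semistable. Are the points $s$ of positive residue characteristic at which $V_s$ is strongly semistable dense in $\Spec R$?
\end{question}

We say that $V$ has \emph{strongly semistable reduction at} a prime number $p$ if $V_s$ is strongly semistable for every generic point $s$ of $\Spec R/pR$. The choice of $R$ affects this condition for only finitely many $p$. If it holds for infinitely many $p$, then the answer to Question \ref{question} for $V$ is positive.

Let $M_X\subset\overline{M}_g$ be the smallest closed subvariety defined over $\overline\Q$ which contains the moduli point of $X$. We call $X$ \emph{generic} if $M_X=\overline{M}_g$, and \emph{maximally degenerate} if $M_X$ contains a stable curve with $3g-3$ nodes. Generic curves and generic plane curves are maximally degenerate, and in every genus there are examples with $\dim M_X=1$. We prove the following.

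\begin{theorem}\label{main}
Let $V$ be a semistable bundle of rank $2$ on a maximally degenerate curve. There is an integer $m\geq1$ such that $V$ has strongly semistable reduction at all but finitely many primes $p\equiv1\pmod m$.
\end{theorem}

When $M_X$ is large, the congruence can be dropped and the rank can be raised.

\begin{theorem}\label{higher}
Let $V$ be a semistable bundle of rank $r$ on $X$. If
\[
\dim M_X\geq 2g-3+\lfloor r^2/4\rfloor,
\]
then $V$ has strongly semistable reduction at all but finitely many primes. In particular, this holds if $X$ is generic and $r<2\sqrt{g+1}$.
\end{theorem}

In both theorems the semistable bundle is arbitrary. On curves of genus at most one, Frobenius preserves semistability. This fails in higher genus, as Gieseker \cite{gieseker} discovered, and Lange--Pauly \cite{lp} showed that it fails in rank two on every curve of genus at least two over an algebraically closed field. Shepherd-Barron \cite{sb} studied the question for rank two bundles on higher-dimensional varieties. Brenner \cite{brenner} found rank two bundles on Fermat curves whose reductions are not strongly semistable for infinitely many $p$. Positive results on curves of genus at least two have concerned general bundles, or special bundles such as the syzygy bundles governed by the work of Han \cite{han}. To our knowledge, no such curve was known on which Question \ref{question} has a positive answer for every semistable bundle of rank two.

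We do not settle Question \ref{question} in general. In particular, our hypotheses exclude curves defined over number fields. We also do not address the stronger version of the question in which $s$ is required to be a closed point. In a fixed characteristic, strong semistability at a generic point need not pass to any closed point \cite{monsky,bm}.

\subsection{Bundles on degenerating curves}\label{sect:1.2}
Theorem \ref{main} comes from a result over function fields of characteristic $p$. Let $k$ be an algebraically closed field, let $B$ be a smooth projective connected curve over $k$, and put $K=k(B)$. Let $\pi:S\to B$ be a morphism from a smooth projective surface whose generic fiber $X_K$ is a smooth, geometrically connected curve. Fix a closed point $0\in B$ whose fiber $S_0$ is a reduced divisor with simple normal crossings. In Section \ref{sect:2.1} we define an explicit integer $N\geq1$ depending only on the dual graph of $S_0$.

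\begin{theorem}\label{charp}
Suppose that every component of $S_0$ is rational and contains at most three nodes of $S_0$. If $k$ has characteristic $p\equiv1\pmod{2N}$, then every semistable bundle of rank $2$ on $X_K$ is strongly semistable.
\end{theorem}

Thus none of the bundles of Lange--Pauly is defined over $K$. To prove this, we extend a bundle from $X_K$ to $S$, and attach a line subbundle and a weight to each component of $S_0$. Each component then carries a parabolic bundle, with parabolic structure at the nodes. We call the resulting \emph{weighted model} \emph{balanced} if these parabolic bundles are all semistable; see Definition \ref{balanceddef} for the explicit conditions.

\begin{theorem}\label{balanced}
In any characteristic, a bundle of rank $2$ on $X_K$ is semistable if and only if it has a balanced weighted model. In that case it has one whose weights lie in $\frac1N\Z$.
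\end{theorem}

The proof of Theorem \ref{charp} has two steps.
\begin{enumerate}
\item In Section \ref{sect:2} we prove Theorem \ref{balanced} by minimizing a parabolic discriminant over all weighted models.
\item In Section \ref{sect:3} we define the Frobenius pullback of a weighted model. For $p\equiv1\pmod{2N}$ the weights do not change, and a Riemann--Roch computation on $\bP^1$ with three marked points shows that the model stays balanced.
\end{enumerate}
The first step is a weighted form of Langton's method of elementary modifications \cite{langton}. The computation in the second belongs to the theory of hypergeometric equations modulo $p$ \cite{katz,han}. The technique of degenerating a curve to three-pointed lines in order to exploit this rank two rigidity was used by Patel--Shankar--Whang \cite{psw} for the $p$-curvature conjecture.

\subsection{Deformations of the curve}\label{sect:1.3}
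Theorem \ref{higher} also has a counterpart in characteristic $p$, which we prove in Section \ref{sect:4}.

\begin{theorem}\label{ks}
Let $K$ be a finitely generated field of characteristic $p>r$, and let $Y$ be a smooth projective geometrically connected curve of genus $g\geq2$ over $K$. Suppose that the Kodaira--Spencer map $\Der(K)\to H^1(Y,T_Y)$ has rank at least $2g-3+\lfloor r^2/4\rfloor$. Then every semistable bundle of rank $r$ on $Y$ is strongly semistable.
\end{theorem}

A pullback under the absolute Frobenius has a connection in the directions of $K$ as well as along $Y$. It therefore behaves like an isomonodromic deformation. We adapt to it the argument of Landesman--Litt \cite{ll} on the semistability of such deformations over $\C$, where the bound $2\sqrt{g+1}$ first appeared. For rank two over $\C$, see also Heu \cite{heu}.

\subsection{Applications}
Theorems \ref{main} and \ref{higher} are deduced in Section \ref{sect:5}. In Section \ref{sect:6} we give examples, among them the curves
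\[
y^2=(x-1)(x-t)(x-t^2)\cdots(x-t^{2g+1}),\qquad t\in\C\setminus\overline\Q.
\]
We also derive consequences for nef line bundles on ruled surfaces and for Hilbert--Kunz multiplicities.

Throughout, we use that Harder--Narasimhan filtrations commute with extension of the ground field, and that semistability is open in families \cite[Theorem 1.3.7, Proposition 2.3.1]{hl}. In particular, strong semistability is unaffected by extension of the ground field.

\section{Balanced models at the special fiber}\label{sect:2}
The purpose of this section is to prove Theorem \ref{balanced}. We keep the notation of Section \ref{sect:1.2}, with no restriction on the characteristic or on the genera of the components of $S_0$.

\subsection{Weighted models}\label{sect:2.1}
Write $S_0=\sum_vC_v$, and denote the nodes of $S_0$ by the letter $e$. In a sum $\sum_{e\in C_v}$ over the nodes on $C_v$, the letter $w$ denotes the other component through $e$. In a sum $\sum_e$ over all nodes, $v$ and $w$ denote the two components through $e$. If $n_v$ is the number of nodes on $C_v$, then $C_v^2=-n_v$.

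For each choice of signs $\varepsilon_e\in\{\pm1\}$, let $A_\varepsilon$ be the symmetric integer matrix of the quadratic form
\[
(a_v)_v\longmapsto\sum_e(a_v-\varepsilon_ea_w)^2.
\]
We define $N$ to be the least common multiple of the nonzero principal minors of these finitely many matrices.

\begin{definition}
Let $V$ be a bundle of rank $2$ on $X_K$. A \emph{model} of $V$ is a vector bundle $E$ on $S$ with generic fiber $V$. A \emph{weighted model} $\bE=(E,(L_v),(a_v))$ consists of a model $E$ and, for each $v$, a line subbundle $L_v\subset E|_{C_v}$ and a weight $a_v\in[0,1]$.
\end{definition}

Models exist because reflexive sheaves on $S$ are locally free. Given $\bE$, put
\[
Q_v=(E|_{C_v})/L_v,\qquad d_v=\deg(E|_{C_v})-2\deg L_v.
\]
For a node $e\in C_v\cap C_w$ and a line subbundle $L\subset E|_{C_v}$, let $\varepsilon_e(L)=1$ if the fibers $L(e)$ and $L_w(e)$ coincide, and $\varepsilon_e(L)=-1$ otherwise. The sign $\varepsilon_e=\varepsilon_e(L_v)$ is symmetric in $v$ and $w$. Set
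\begin{equation}\label{delta}
\delta_v(L)=\deg(E|_{C_v})-2\deg L+\sum_{e\in C_v}\bigl(a_v-\varepsilon_e(L)a_w\bigr).
\end{equation}

\begin{definition}\label{balanceddef}
A weighted model is \emph{balanced} if all its weights are less than $1$ and, for every $v$:
\begin{enumerate}
\item if $a_v>0$, then $\delta_v(L_v)=0$;
\item if $a_v=0$, then $\delta_v(L)\geq0$ for every line subbundle $L\subset E|_{C_v}$.
\end{enumerate}
\end{definition}

Our computations at the nodes use the following bases, which we call \emph{adapted}.

\begin{lemma}\label{adapted}
Near a node $e\in C_v\cap C_w$ there is a basis $(s_1,s_2)$ of $E$ such that $s_1$ generates $L_v$, and $L_w$ is generated by $s_1$ if $\varepsilon_e=1$ and by $s_2$ if $\varepsilon_e=-1$.
\end{lemma}

\begin{proof}
If $\varepsilon_e=-1$, lift local generators of $L_v$ and $L_w$ to sections of $E$. If $\varepsilon_e=1$, choose local generators which agree at $e$. They glue to a section of $E|_{C_v\cup C_w}$. Lift it to $s_1$ and complete to a basis.
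\end{proof}

When using an adapted basis, we let $x$ and $y$ be local equations of $C_v$ and $C_w$, respectively.

\subsection{The discriminant}\label{sect:2.2}
For a model $E$, let $\Delta(E)=4c_2(E)-c_1(E)^2\in\Z$. For a weighted model, define its parabolic discriminant by
\begin{equation}\label{disc}
\Delta(\bE)=\Delta(E)+2\sum_va_vd_v+\sum_e(a_v-\varepsilon_ea_w)^2.
\end{equation}
Comparing with \eqref{delta}, we have
\begin{equation}\label{derivative}
\frac{\partial\Delta(\bE)}{\partial a_v}=2\delta_v(L_v).
\end{equation}
Note also that $\Delta(\bE)$ does not depend on $L_v$ when $a_v=0$.

\begin{lemma}\label{weightone}
Suppose that $a_v=1$. There is a weighted model $\bE'$ with $\Delta(\bE')=\Delta(\bE)$, whose weight at $v$ is $0$, whose other weights are those of $\bE$, and whose underlying bundle agrees with $E$ outside $C_v$.
\end{lemma}

\begin{proof}
Let $E'=\ker(E\to Q_v)$. This is a vector bundle with
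\[
c_1(E')=c_1(E)-C_v,\qquad c_2(E')=c_2(E)-c_1(E)\cdot C_v+\deg Q_v.
\]
Hence $\Delta(E')=\Delta(E)+2d_v+n_v$. For $w\neq v$, let $L'_w\subset E'|_{C_w}$ be the line subbundle which agrees generically with $L_w$. Choose $L'_v$ arbitrarily.

At a node $e\in C_v\cap C_w$, an adapted basis of $E$ gives the basis $(s_1,xs_2)$ of $E'$. So this node lowers $\deg Q_w$ by one if $\varepsilon_e=1$, and lowers $\deg L_w$ by one if $\varepsilon_e=-1$. Therefore
\[
d'_w=d_w-\sum_{e\in C_v\cap C_w}\varepsilon_e.
\]
The signs at nodes outside $C_v$ are unchanged. The equality $\Delta(\bE')=\Delta(\bE)$ now amounts to the identity
\[
2d_v+n_v-2\sum_{e\in C_v}\varepsilon_ea_w+\sum_{e\in C_v}a_w^2
=2d_v+\sum_{e\in C_v}(1-\varepsilon_ea_w)^2.\qedhere
\]
\end{proof}

Fix a model $E_0$ of $V$. Let $\mathcal W$ be the set of weighted models of $V$ whose underlying bundle agrees with $E_0$ outside $S_0$.

\begin{lemma}\label{lowerbound}
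If $V$ is semistable, then $\Delta$ is bounded below on $\mathcal W$.
\end{lemma}

\begin{proof}
We first bound $\Delta(E)$. By a theorem of Faltings \cite[Theorem I.2]{faltings}, for any semistable bundle $V$ on a smooth projective curve over an algebraically closed field there is a bundle $W\neq0$ with $H^0(V\otimes W)=H^1(V\otimes W)=0$. In our situation $W$ exists over a finite extension of $K$. Pushing it forward to $X_K$, we may assume that it is defined over $K$. Extend $W$ to a vector bundle on $S$.

For every model $E$, the sheaf $\pi_*(E\otimes W)$ vanishes and $R^1\pi_*(E\otimes W)$ has finite length. So $\chi(S,E\otimes W)\leq0$. Since $\mathrm{ch}_2(E)=(c_1(E)^2-\Delta(E))/4$, Riemann--Roch gives
\[
\chi(S,E\otimes W)=-\tfrac14\rk(W)\Delta(E)+P(c_1(E)),
\]
where the function $P$ depends only on $S$ and $W$. If $E$ agrees with $E_0$ outside $S_0$, then $c_1(E)=c_1(E_0)+\sum_vh_vC_v$ with $h_v\in\Z$. Twisting by a divisor supported on $S_0$ does not change $\Delta(E)$, and allows us to assume that all $h_v$ lie in $\{0,1\}$. Then $P(c_1(E))$ takes finitely many values. Hence $\Delta(E)\geq-c$ for a constant $c$.

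By Lemma \ref{weightone}, we also have $\Delta(\bE)\geq-c$ whenever all weights lie in $\{0,1\}$. The last sum in \eqref{disc} lies between $0$ and $4\nu$, where $\nu$ is the number of nodes. The remaining terms form an affine function of the weights, which attains its minimum over the unit cube at a vertex. Thus $\Delta(\bE)\geq-c-4\nu$ on $\mathcal W$.
\end{proof}

\begin{lemma}\label{denominators}
Fix $E$ and the subbundles $L_v$. As a function of the weights $a_v\in[0,1]$, the discriminant $\Delta(\bE)$ attains its minimum at a point with coordinates in $\frac1N\Z$. In particular, the minimum lies in $\frac1{N^2}\Z$.
\end{lemma}

\begin{proof}
The function is $q(a)=\Delta(E)+2d\cdot a+a^{\mathsf T}Aa$, with $d=(d_v)$ and $A=A_\varepsilon$. Choose a minimizer $a$ for which the set $J=\{v:0<a_v<1\}$ is as small as possible. If $J$ is empty, we are done. Otherwise $(Aa+d)_v=0$ for all $v\in J$.

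Suppose that the principal submatrix $A_{JJ}$ kills a vector $u\neq0$, and extend $u$ by zero. Then $q(a+tu)=q(a)$ for all $t$. Increasing $t$ until a coordinate in $J$ reaches $0$ or $1$ contradicts the choice of $a$. So $A_{JJ}$ is invertible. The vector $A_{JJ}(a_v)_{v\in J}$ is integral, and therefore so is $\det(A_{JJ})\,a$.
\end{proof}

\subsection{Proof of Theorem \ref{balanced}}\label{sect:2.3}
We prove the two implications separately.

\begin{proposition}\label{existence}
If $V$ is semistable, then it has a balanced weighted model with weights in $\frac1N\Z$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lowerbound} and \ref{denominators}, the function $\Delta$ attains its minimum on $\mathcal W$ at some $\bE$ with weights in $\frac1N\Z$. By Lemma \ref{weightone}, we may assume that these are all less than $1$.

If $a_v>0$, then the derivative \eqref{derivative} vanishes, so $\delta_v(L_v)=0$. If $a_v=0$, then replacing $L_v$ by any line subbundle $L\subset E|_{C_v}$ gives another minimizer. The derivative \eqref{derivative} must be nonnegative there, so $\delta_v(L)\geq0$.
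\end{proof}

\begin{proposition}\label{converse}
If $V$ has a balanced weighted model, then $V$ is semistable.
\end{proposition}

\begin{proof}
Let $\bE$ be balanced, and let $M_K\subset V$ be a line subbundle. Extend it to a saturated subsheaf $M\subset E$. Then $M$ is reflexive, hence invertible, and $M\to E$ vanishes at only finitely many points. Put $\sigma_v=1$ if $M|_{C_v}$ maps into $L_v$, and $\sigma_v=-1$ otherwise. Define
\[
b_v=\deg(E|_{C_v})-2\deg(M|_{C_v})+\sum_{e\in C_v}(\sigma_va_v-\sigma_wa_w).
\]
The two contributions of each node cancel in $\sum_vb_v$, so
\[
\sum_vb_v=\deg V-2\deg M_K.
\]
It suffices to show that every $b_v$ is nonnegative.

Suppose first that $a_v=0$ or $\sigma_v=1$, so that $\sigma_va_v=a_v$. Let $L\subset E|_{C_v}$ be the saturation of the image of $M|_{C_v}$. Let $z$ be the number of zeros of $M|_{C_v}\to L$, counted with multiplicity. Then
\[
b_v=\delta_v(L)+2z+\sum_{e\in C_v}(\varepsilon_e(L)-\sigma_w)a_w.
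\]
We have $\delta_v(L)\geq0$, because either $a_v=0$ or $L=L_v$. A term of the last sum can be negative only if $\varepsilon_e(L)=-1$ and $\sigma_w=1$, and it then equals $-2a_w>-2$. At such a node, $M(e)$ maps into both of the distinct lines $L(e)$ and $L_w(e)$. So this node contributes to $z$, and we get $b_v\geq0$.

Now suppose that $a_v>0$ and $\sigma_v=-1$. The map $M|_{C_v}\to Q_v$ is nonzero; let $z$ be its number of zeros. Then $\deg(E|_{C_v})-2\deg(M|_{C_v})=2z-d_v$. Using $\delta_v(L_v)=0$, we find
\[
b_v=2z-\sum_{e\in C_v}(\varepsilon_e+\sigma_w)a_w.
\]
A node can contribute negatively only if $\varepsilon_e=\sigma_w=1$, and it then contributes $-2a_w>-2$. At such a node, $M(e)$ maps into $L_w(e)=L_v(e)$, so $M|_{C_v}\to Q_v$ vanishes at $e$. Again $b_v\geq0$.
\end{proof}

\section{Frobenius pullback of balanced models}\label{sect:3}
In this section $k$ has odd characteristic $p$. We first treat a single component, and then prove Theorem \ref{charp}.

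\subsection{The line with three marked points}\label{sect:3.1}
Let $x_1,\dots,x_n$ be distinct points of $\bP^1_k$. By a \emph{parabolic bundle} we mean a rank $2$ bundle $G$ on $\bP^1_k$, together with lines $\ell_i\subset G(x_i)$ and weights $\alpha_i\in[0,1)$. For a line subbundle $L\subset G$, put
\[
\delta_G(L)=\deg G-2\deg L-\sum_i\varepsilon_i(L)\alpha_i,
\]
where $\varepsilon_i(L)=1$ if $L(x_i)=\ell_i$, and $\varepsilon_i(L)=-1$ otherwise. We call $G$ \emph{semistable} if $\delta_G(L)\geq0$ for all $L$.

Suppose that the numbers $m_i=(p-1)\alpha_i$ are integers. We define a parabolic bundle $G'\subset F^*G$ with the same points and weights. It agrees with $F^*G$ away from the $x_i$. Near $x_i$, choose a coordinate $y$ vanishing at $x_i$, and a basis $(f_1,f_2)$ of $G$ with $f_1(x_i)\in\ell_i$. Let $G'$ have the basis
\begin{equation}\label{localbasis}
(F^*f_1,\ y^{m_i}F^*f_2),
\end{equation}
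and let $\ell'_i\subset G'(x_i)$ be spanned by the first vector. Since $m_i<p$, neither $G'$ nor $\ell_i'$ depends on the choices.

The next result is essentially known (compare \cite{han,katz}). We give a direct proof in the form we need.

\begin{proposition}\label{pants}
Suppose that $n\leq3$ and that all $m_i$ are even. If $G$ is semistable, then so is $G'$.
\end{proposition}

\begin{proof}
Points of weight zero play no role, so we may assume that $0<m_i<p$ for all $i$. Suppose that $L\subset G'$ satisfies $\delta_{G'}(L)<0$. Put
\[
I=\{i:L(x_i)=\ell_i'\},\qquad d=\deg G'-2\deg L.
\]
The canonical connection on $F^*G$ induces a connection $\nabla$ on $G'$ with logarithmic poles at the $x_i$. In the basis \eqref{localbasis}, its residue is $\mathrm{diag}(0,m_i)$, which kills $\ell'_i$. The second fundamental form of $L$ is therefore a linear map
\[
\theta:L\longrightarrow(G'/L)\otimes\Omega_{\bP^1}\Bigl(\sum_{i\notin I}x_i\Bigr).
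\]

We claim that $\theta\neq0$. Otherwise, by Cartier descent, $L$ agrees generically with $F^*L_0$ for a line subbundle $L_0\subset G$. If $L_0(x_i)=\ell_i$, we may take $f_1$ to generate $L_0$; then $L$ is generated by $F^*f_1$, and $i\in I$. If $L_0(x_i)\neq\ell_i$, we may take $f_2$ to generate $L_0$; then $L$ is generated by $y^{m_i}F^*f_2$, and $i\notin I$. Thus
\[
\deg L=p\deg L_0-\sum_{i\notin I}m_i,\qquad \deg G'=p\deg G-\sum_im_i.
\]
As $m_i+\alpha_i=p\alpha_i$, we obtain $\delta_{G'}(L)=p\,\delta_G(L_0)\geq0$, a contradiction.

So $\theta$ is a nonzero section of a line bundle of degree $d-2+n-|I|$. Since $n\leq3$, this gives
\begin{equation}\label{rr}
d+2-|I|\geq1.
\end{equation}
The degrees of $G$ and $G'$ have the same parity. Hence there is a line bundle $L_1$ on $\bP^1$ with $\deg G-2\deg L_1=d$. Riemann--Roch gives $h^0(G\otimes L_1^{-1})\geq d+2$. By \eqref{rr}, there is a nonzero map $\phi:L_1\to G$ which sends $L_1(x_i)$ into $\ell_i$ for every $i\in I$.

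Let $L_2$ be the saturation of its image, and let $z$ be the number of zeros of $\phi$. For each $i\in I$, either $L_2(x_i)=\ell_i$ or $\phi$ vanishes at $x_i$. Since the weights are less than $1$, it follows that
\[
\delta_G(L_2)=d-2z-\sum_i\varepsilon_i(L_2)\alpha_i
\leq d-\sum_{i\in I}\alpha_i+\sum_{i\notin I}\alpha_i=\delta_{G'}(L)<0.
\]
This contradicts the semistability of $G$.
\end{proof}

\subsection{Proof of Theorem \ref{charp}}\label{sect:3.2}
Assume from now on that every $C_v$ is rational and that $n_v\leq3$.

\begin{proposition}\label{pullback}
Let $\bE$ be a balanced weighted model of $V$ for which all the numbers $m_v=(p-1)a_v$ are even integers. Then $F^*V$ has a balanced weighted model with the same weights.
\end{proposition}

\begin{proof}
Let $F$ be the absolute Frobenius of $S$. The sheaf $F^*Q_v$ is a line bundle on the divisor $pC_v$, and it is a quotient of $F^*E$. As $m_v+1\leq p$, we can define
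\[
E'=\bigcap_v\ker\bigl(F^*E\to(F^*Q_v)|_{m_vC_v}\bigr),
\]
and let $L_v'$ be the image in $E'|_{C_v}$ of $\ker\bigl(E'\to(F^*Q_v)|_{(m_v+1)C_v}\bigr)$.

Near a node $e\in C_v\cap C_w$, an adapted basis of $E$ gives the following basis of $E'$:
\begin{equation}\label{newbasis}
\begin{aligned}
&(F^*s_1,\ x^{m_v}y^{m_w}F^*s_2)&&\text{if }\varepsilon_e=1,\\
&(y^{m_w}F^*s_1,\ x^{m_v}F^*s_2)&&\text{if }\varepsilon_e=-1.
\end{aligned}
\end{equation}
In both cases the first vector generates $L_v'$. The sheaf $L'_w$ is generated by the first vector if $\varepsilon_e=1$, and by the second if $\varepsilon_e=-1$. At the other points of $C_v$, the same description of $E'$ and $L_v'$ holds without the powers of $y$. Thus $\bE'=(E',(L_v'),(a_v))$ is a weighted model of $F^*V$ with the same signs $\varepsilon_e$ as $\bE$. We check that it is balanced.

Suppose that $a_v>0$. From \eqref{newbasis} and $C_v^2=-n_v$, we get
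\begin{align*}
\deg(E'|_{C_v})&=p\deg(E|_{C_v})+\sum_{e\in C_v}(m_v-m_w),\\
\deg L'_v&=p\deg L_v-\sum_{e\in C_v,\ \varepsilon_e=-1}m_w.
\end{align*}
Hence $d_v'=pd_v+\sum_{e\in C_v}(m_v-\varepsilon_em_w)$. Since $m_u+a_u=pa_u$ for all $u$, this yields $\delta'_v(L_v')=p\,\delta_v(L_v)=0$.

Suppose that $a_v=0$. Make $G=E|_{C_v}$ into a parabolic bundle by placing the line $L_w(e)$ and the weight $a_w$ at each node $e\in C_v$. Condition (2) of Definition \ref{balanceddef} says exactly that $G$ is semistable. As $m_v=0$, comparison of \eqref{newbasis} with \eqref{localbasis} shows that the parabolic bundle obtained in the same way from $\bE'$ is $G'$. It is semistable by Proposition \ref{pants}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
Let $V$ be semistable of rank $2$ on $X_K$. By Proposition \ref{existence}, it has a balanced weighted model with weights in $\frac1N\Z$. As $p\equiv1\pmod{2N}$, the numbers $(p-1)a_v$ are even integers. Applying Proposition \ref{pullback} repeatedly, we obtain a balanced weighted model of $(F^j)^*V$ for every $j\geq0$. These bundles are semistable by Proposition \ref{converse}.
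\end{proof}

\section{Proof of Theorem \ref{ks}}\label{sect:4}
Write $\omega=\Omega_{Y/K}$. The idea is that a destabilizing subbundle of a Frobenius pullback produces many quadratic differentials which annihilate the image of the Kodaira--Spencer map. The following lemma counts them.

\begin{lemma}\label{count}
Let $H$ be a bundle of rank $h$ on $Y$, all of whose nonzero subsheaves have negative degree. For any nonzero map $\theta:H^\vee\to\omega$, the induced map
\[
H^0(Y,H^\vee\otimes\omega)\longrightarrow H^0(Y,\omega^{\otimes2})
\]
has rank at least $g+1-h$.
\end{lemma}

\begin{proof}
Let $L$ be the image of $\theta$, and let $H_0$ be its kernel. Then $L^{-1}\subset H$, so $l=\deg L$ is positive, and $H_0^\vee=H/L^{-1}$. By Riemann--Roch and Serre duality, the rank in question is at least
\[
h^0(L\otimes\omega)-h^1(H_0\otimes\omega)=g-1+l-h^0(H/L^{-1}).
\]
Let $U\subset H/L^{-1}$ be the subsheaf generated by the global sections. Its preimage in $H$ has degree $\deg U-l$, so $\deg U\leq l-1$. Choosing $\rk U$ generically independent sections gives an injection $\Oo^{\rk U}\to U$ with torsion cokernel of degree $\deg U$. Consequently
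\[
h^0(H/L^{-1})=h^0(U)\leq\rk U+\deg U\leq(h-1)+(l-1),
\]
and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ks}]
It is enough to show that $E=F^*V$ is semistable whenever $V$ is semistable of rank $r$, because $E$ is again a bundle on $Y$. Suppose that it is not. Let $E_1\subset E$ be the first step of the Harder--Narasimhan filtration, and put $H=E_1^\vee\otimes(E/E_1)$. The rank $h$ of $H$ is at most $\lfloor r^2/4\rfloor$.

By a theorem of Ilangovan--Mehta--Parameswaran \cite{imp}, the tensor product of two semistable bundles on a curve in characteristic $p$ is semistable if the sum of their ranks is at most $p$. So $H$ is filtered by semistable bundles of negative slope, and all its nonzero subsheaves have negative degree.

The canonical connection $E\to E\otimes\Omega_{Y/\F_p}$ gives $E_1$ a second fundamental form $\tilde\theta\in H^0(H\otimes\Omega_{Y/\F_p})$. Let $\theta\in H^0(H\otimes\omega)$ be its image. We have $\theta\neq0$. Indeed, otherwise Cartier descent over $\overline K$ would identify $E_1$ with the relative Frobenius pullback of a destabilizing subbundle of the Frobenius twist of $V$. This is impossible, since that twist is obtained from $V$ by a change of ground field.

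The Kodaira--Spencer map is the extension class of
\[
0\to\Omega_{K/\F_p}\otimes_K\Oo_Y\to\Omega_{Y/\F_p}\to\omega\to0.
\]
Tensor this sequence with $H$. Since $\theta$ lifts to $\tilde\theta$, it is killed by the connecting homomorphism. Thus $\theta\cup\mu=0$ in $H^1(Y,H)$ for every $\mu$ in the image of the Kodaira--Spencer map. By Serre duality, every such $\mu$ annihilates the image of the map in Lemma \ref{count}. The Kodaira--Spencer map therefore has rank at most
\[
(3g-3)-(g+1-h)\leq2g-4+\lfloor r^2/4\rfloor,
\]
contrary to our assumption.
\end{proof}

\section{Reduction from characteristic zero}\label{sect:5}
We return to a semistable bundle $V$ on a complex curve $X$, spread out over $R\subset\C$.

Inverting a nonzero element of $R$ removes only finitely many of the generic points of the schemes $\Spec R/pR$. A faithfully flat extension of finitely generated domains induces a surjection on such points. By generic freeness, it follows that changing $R$ affects strongly semistable reduction at only finitely many primes, as claimed in Section \ref{sect:1.1}. Moreover, a nonzero element of $R$ lies in only finitely many height one primes. So any infinite set of these points is dense in $\Spec R$.

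Let $k_0$ be the algebraic closure of $\Q$ in the fraction field of $R$. After localizing, we may assume that:
\begin{enumerate}
\item $\Spec R$ is smooth over an open subscheme of $\Spec\Oo_{k_0}$, with geometrically irreducible fibers $T_{\mathfrak p}$;
\item $V_s$ is semistable for every $s\in\Spec R$.
\end{enumerate}
Let $T=\Spec(R\otimes_{\Oo_{k_0}}\overline\Q)$. Then $M_X$ is the closure of the image of $T$ in $\overline M_g$. The generic points of $\Spec R/pR$ are those of the fibers $T_{\mathfrak p}$ with $\mathfrak p\mid p$.

\begin{proof}[Proof of Theorem \ref{main}]
Choose a projective variety $\overline T\supset T$ to which the map to $\overline M_g$ extends. Its image is $M_X$, so some point $t_0\in\overline T$ maps to a stable curve $X_0$ with $3g-3$ nodes. Each component of the normalization of $X_0$ is a projective line with three points over the nodes.

Choose an irreducible curve in $\overline T$ which passes through $t_0$ and meets $T$. By stable reduction, it has a finite cover $B$, smooth and projective over $\overline\Q$, over which our family extends to a stable curve. The fiber at a point $0\in B$ over $t_0$ is $X_0$. Replace $B$ by a further cover ramified at $0$, and let $S$ be the minimal resolution of the total space. Each node of $X_0$ is replaced by a nonempty chain of projective lines. So $S_0$ is reduced with simple normal crossings, and each of its components is rational with at most three nodes. Let $N$ be the integer attached to its dual graph, and put $m=2N$.

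Let $B^\circ\subset B$ be the preimage of $T$. The family $S\to B$, the map $B^\circ\to T$, and the identification of the two families over $B^\circ$ are defined over a number field $k_1\supset k_0$. Spread them out over an open subscheme of $\Spec\Oo_{k_1}$. For almost all primes $\mathfrak q$ of $k_1$, the geometric reduction modulo $\mathfrak q$ is a family as in Section \ref{sect:1.2}, whose fiber at $0$ has rational components and the same dual graph.

Now let $p\equiv1\pmod m$ be large, let $\mathfrak p\mid p$, and choose $\mathfrak q\mid\mathfrak p$. The generic point of the geometric reduction of $B$ modulo $\mathfrak q$ maps to a point $s\in T_{\mathfrak p}$. By (2) and Theorem \ref{charp}, the bundle $V_s$ is strongly semistable. For each $j$, the locus in $T_{\mathfrak p}$ on which $(F^j)^*V$ is semistable is open and contains $s$. It therefore contains the generic point of $T_{\mathfrak p}$. Hence $V$ is strongly semistable at that generic point.
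\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
By generic smoothness in characteristic zero, the Kodaira--Spencer map of the family over $T$ has generic rank $\dim M_X$. After localizing $R$, the Kodaira--Spencer map relative to $\Oo_{k_0}$ has this rank at every point of $\Spec R$. If $K$ is the function field of $T_{\mathfrak p}$, then $\Omega_{K/\F_p}=\Omega_{R/\Oo_{k_0}}\otimes_RK$. So Theorem \ref{ks} applies over $K$ as soon as $p>r$.

For generic $X$, the hypothesis reads $\lfloor r^2/4\rfloor\leq g$, which is equivalent to $r<2\sqrt{g+1}$.
\end{proof}

\section{Ruled surfaces and Hilbert--Kunz multiplicities}\label{sect:6}
We record two consequences of Theorem \ref{main}, and then exhibit curves to which it applies. As before, reduction modulo $p$ is taken at the generic points of $\Spec R/pR$.

\begin{corollary}
Let $Z=\bP(V)$ be a ruled surface over a maximally degenerate curve. For a set of primes $p$ of positive density, the reduction of $Z$ modulo $p$ has the same nef cone as $Z$.
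\end{corollary}

\begin{proof}
If $V$ is unstable, then $Z$ has a section of negative self-intersection. This section and a fiber span the cone of curves, both on $Z$ and on almost all its reductions. If $V$ is semistable, the nef cone of $Z$ is spanned by a fiber and the relative anticanonical class. The same description holds in characteristic $p$ when $V$ is strongly semistable \cite[Sections 3 and 5]{miyaoka}. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}
Let $A$ be a two-dimensional normal standard graded domain over $\C$, such that $X=\Proj A$ is maximally degenerate. Let $I=(f_1,f_2,f_3)$ be an $A_+$-primary ideal, with $f_i$ homogeneous of degree $d_i$. If the bundle $\Syz(f_1,f_2,f_3)$ on $X$ is semistable, then for a set of primes $p$ of positive density the reduction of $I$ has Hilbert--Kunz multiplicity
\[
\frac{\deg X}{4}\Bigl((d_1+d_2+d_3)^2-2(d_1^2+d_2^2+d_3^2)\Bigr).
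\]
\end{corollary}

\begin{proof}
By Brenner \cite{brennerhk} and Trivedi \cite{trivedi}, this is the Hilbert--Kunz multiplicity whenever the syzygy bundle is strongly semistable. That bundle has rank $2$, so Theorem \ref{main} applies.
\end{proof}

\subsection{Examples of maximally degenerate curves}
Consider a connected nodal curve of arithmetic genus $g\geq2$, whose components are smooth and rational with at most three nodes each. Its stable model has $3g-3$ nodes. So it suffices to produce degenerations of this form over $\overline\Q$.

First, let $t\in\C$ be transcendental, and let $X$ be the hyperelliptic curve
\[
y^2=\prod_{i=0}^{2g+1}(x-t^i).
\]
As $t\to0$, the line marked by the branch points degenerates to a chain of $2g$ lines. The two end components carry two marked points each, and the others carry one. The limiting admissible double cover is branched at a node exactly when there is an odd number of marked points on either side. Each line therefore has exactly two branch points, and its preimage is rational. The preimages of the end components contain two nodes, and the others contain three. Thus $X$ is maximally degenerate, with $\dim M_X=1$.

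Second, let $X$ be a plane curve of degree $d\geq4$ with algebraically independent coefficients. Take the standard triangulation of its Newton polygon into $d^2$ unimodular triangles. Viro's patchworking degenerates $X$ to a nodal union of lines, one for each triangle, in which two lines meet when their triangles share an edge (see \cite{mikhalkin}). Hence $X$ is maximally degenerate.

\end{document}
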